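\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathscr O}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ee}{\mathbf e}
\newcommand{\bs}{\backslash}
\newcommand{\Ga}{\Gamma}
\newcommand{\Heis}{\operatorname{Heis}_3}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cen}{\operatorname{cen}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\covol}{\operatorname{Covol}}
\newcommand{\tr}{\operatorname{\mathtt{tr}}}
\newcommand{\n}{\operatorname{\mathtt{n}}}
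\newcommand{\bigO}{\operatorname{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Arithmetic chains in the Heisenberg group\\ and the circle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the error term in the counting, by Cygan diameter, of the arithmetic chains in an orbit of a finite index subgroup of a Picard modular group. For congruence subgroups, we obtain a power saving with any exponent less than $285/208$. We prove that the exponent cannot exceed $3/2$, and that it is exactly $3/2$ in quadratic mean. For the full group over a field of class number one, we express the optimal exponent in terms of the circle problem of the field. Over $\QQ(i)$, the best possible estimate is equivalent to Hardy's conjecture. We show that no positive exponent is valid for all finite index subgroups. We also give explicit error terms for the equidistribution of the centres of the chains, and for Mertens' formula in the Heisenberg group.
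\end{abstract}

\section{Introduction}

Our purpose is to find the size of the error term in the asymptotic counting of arithmetic chains proved by Parkkonen and Paulin in \cite{ParPau17}, and to sharpen the related results of that paper on centres of chains and on rational points. We refer to \cite{Goldman99} for the underlying geometry.

Let $q(z_0,z_1,z_2)=|z_1|^2-2\Re(z_0\overline{z_2})$. The isotropic points of $q$ in $\mathbb P_2(\CC)$ other than $\infty=[1:0:0]$ form the Heisenberg group $\Heis$. A {\it chain} is the set of isotropic points orthogonal to a given positive point, called its {\it polar point}. If it avoids $\infty$, it is {\it finite}, and it then has a centre in $\Heis$ and a diameter for the Cygan distance.

Fix an imaginary quadratic field $K$, with ring of integers $\OO_K$ and discriminant $D_K$. Let $\Ga=\SU_q\cap\operatorname{SL}_3(\OO_K)$, and let $\PSU_q(\OO_K)$ be its image in $\PSU_q$. A chain is {\it arithmetic} if its stabiliser in $\PSU_q(\OO_K)$ has a dense orbit in it. Given an arithmetic chain $C_0$ and a finite index subgroup $G$ of $\PSU_q(\OO_K)$, let $G_\infty$ be the stabiliser of $\infty$ in $G$. Let $\psi_{C_0,G}(\epsilon)$ be the number, modulo $G_\infty$, of finite chains in $G\cdot C_0$ with diameter at least $\epsilon$. By \cite[Theo.~1 and \S 7]{ParPau17}, there exist $c_0,\kappa>0$ such that, as $\epsilon\to0$,
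\begin{equation}\label{eq:PP}
\psi_{C_0,G}(\epsilon)=c_0\,\epsilon^{-4}\big(1+\bigO(\epsilon^\kappa)\big)\,.
\end{equation}
The proof relies on the exponential mixing of the geodesic flow, through \cite{ParPau17b}. It gives no value of $\kappa$, and we know of none in the later literature. We denote by $\kappa(C_0,G)$ the supremum of the $\kappa$ for which \eqref{eq:PP} holds.

Let $\theta_K$ be the exponent of the circle problem for $\OO_K$, that is, the infimum of the $\theta$ such that
$$
\operatorname{Card}\{z\in\OO_K: |z|\le R\}=2\pi|D_K|^{-1/2}R^2+\bigO(R^\theta)\,.
$$
One knows that $\frac12\le\theta_K\le\frac{131}{208}$, the upper bound being due to Huxley \cite{Huxley03}. Hardy's conjecture on the Gauss circle problem is the statement $\theta_{\QQ(i)}=\frac12$. Our main result, proved in Section \ref{sect:count}, is the following one.

\begin{theo}\label{theo:main}
Let $C_0$ be an arithmetic chain and let $G$ be a congruence subgroup of $\PSU_q(\OO_K)$.
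\begin{enumerate}
\item[(1)] We have $\frac{285}{208}\le\kappa(C_0,G)\le\frac32$.
\item[(2)] The exponent $\frac32$ is exact in quadratic mean: the limit
$$
\lim_{T\to+\infty}\frac1T\int_1^T\Big|\frac{\psi_{C_0,G}(1/x)-c_0\,x^4}{x^{5/2}}\Big|^2dx
$$
exists, and it is finite and positive.
\item[(3)] If $K$ has class number one and $G=\PSU_q(\OO_K)$, then $\kappa(C_0,G)=2-\theta_K$.
\end{enumerate}
\end{theo}

We do not prove the pointwise estimate \eqref{eq:PP} for all $\kappa<\frac32$. By Assertion (3), this estimate for any one arithmetic chain under $\PSU_q(\ZZ[i])$ is equivalent to Hardy's conjecture. Every advance on the circle problem transfers to the chains. For instance, the bound $\theta_{\QQ(i)}\le\frac{209}{335}$ of the preprint \cite{CGZZ26} gives $\kappa(C_0,\PSU_q(\ZZ[i]))\ge\frac{461}{335}$.

Since \eqref{eq:PP} holds for every finite index subgroup, one may ask whether the congruence assumption can be removed. We prove in Section \ref{sect:noncong} that it cannot, whatever the field.

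\begin{theo}\label{theo:noncong}
Let $C_0$ be an arithmetic chain containing no point rational over $K$ (such chains exist for every $K$). Then the infimum of $\kappa(C_0,G)$ over the finite index subgroups $G$ of $\PSU_q(\OO_K)$ is $0$.
\end{theo}

The centres of the chains equidistribute in $\Heis$ by \cite[\S 7]{ParPau17}, where the method yields an unspecified power saving for smooth test functions. We obtain an explicit saving for sharp cutoffs. The coordinates on $\Heis$ and its Haar measure are recalled in Section \ref{sect:quadric}. A {\it polytope} is a compact convex polytope with nonempty interior in these coordinates. Estimates involving a polytope $\Omega$ are uniform when $\Omega$ stays in a bounded set and has a bounded number of faces.

\begin{theo}\label{theo:centres}
Let $C_0$ and $G$ be as in Theorem \ref{theo:main}, and let $\eta>0$. The number of chains in $G\cdot C_0$ with diameter at least $\epsilon$ and centre in a polytope $\Omega$ is
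$$
\frac{c_0\,\Haar(\Omega)}{\covol(G_\infty)}\;\epsilon^{-4}+\bigO(\epsilon^{-3-\eta})\,.
$$
\end{theo}

Our last result concerns the Mertens formula and the equidistribution of rational points of \cite[Theo.~4, 5]{ParPau17}. Let $\tr$ and $\n$ be the trace and norm of $K$. Let $\mathscr P(s)$ be the set of $(a,\alpha,c)\in\OO_K^3$ whose entries generate the unit ideal, with $\tr(a\overline c)=\n(\alpha)$ and $0<\n(c)\le s$. Let $\Psi(s)$ be the number of orbits of $\Heis(\OO_K)=\Heis\cap\,\OO_K^2$ in $\mathscr P(s)$.

\begin{theo}\label{theo:mertens}
For every $\eta>0$, we have
$$
\Psi(s)=\frac{6\,\zeta(3)}{\pi\,|D_K|^{1/2}\,\zeta_K(3)}\;s^2+\bigO\big(s^{2-\frac{285}{493}+\eta}\big)\,.
$$
The number of $(a,\alpha,c)\in\mathscr P(s)$ such that $(\frac ac,\frac\alpha c)$ lies in a polytope $\Omega$ is $\frac{2}{|D_K|}\Haar(\Omega)\,\Psi(s)+\bigO(s^{3/2+\eta})$.
\end{theo}

The leading constant is $12$ times the one printed in the 2014 arXiv version of \cite{ParPau17}; a numerical check is given in Section \ref{sect:mertens}. Our proofs do not use the constants of that paper. We do not claim that the exponents in Theorems \ref{theo:centres} and \ref{theo:mertens} are optimal.

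\medskip
The main tool, described in Section \ref{sect:quadric}, is an exact formula for the number of polar vectors with a given last coordinate. It turns the counting of chains into a weighted count of the points of $\OO_K$ in a disc. That a direct arithmetic approach should sharpen the Mertens formula was suggested in \cite{ParPau17}. The description of an orbit by local conditions is classical, see \cite{BorRud95}, and the zeta functions of binary Hermitian forms of \cite{EGM87} are a real hyperbolic precedent for such formulas. We import the bounds of Huxley \cite{Huxley03} and Bleher \cite{Bleher92} on lattice points in ellipses.

The Diophantine property used in Section \ref{sect:centres} is akin to the spacing of roots of quadratic congruences in \cite{FouIwa97}. Section \ref{sect:noncong} adapts Selberg's construction of small eigenvalues in cyclic covers \cite{Selberg65}. It uses the action of the commensurator on virtual cohomology in the spirit of \cite{Agol06}.

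\section{Chains and integral points on Hermitian quadrics}\label{sect:quadric}

In this Section, we describe the integral solutions of $q(v)=\Delta$ with a given last coordinate, first under a congruence condition and then in a single orbit.

We write $\OO=\OO_K$, $D=|D_K|$ and $\delta=i\sqrt D$, and we denote by $\chi$ the quadratic character of $K$. The lattice $\OO$ has covolume $\sqrt D/2$ in $\CC$, and its dual for the trace form is $\delta^{-1}\OO$. We let $\ee(x)=e^{2i\pi x}$, and $\|x\|$ is the distance from $x$ to $\ZZ$. The letter $\eta$ denotes an arbitrarily small positive number, not always the same, on which implied constants may depend.

An element $(w_0,w)$ of $\Heis=\{(w_0,w)\in\CC^2:2\Re w_0=|w|^2\}$ is identified with $[w_0:w:1]$, and also with the shear
$$
(a,\alpha,c)\mapsto(a+\overline w\alpha+w_0c,\;\alpha+wc,\;c)\,,
$$
which belongs to $\SU_q$. We use the coordinates $(w,u=\Im w_0)\in\CC\times\RR$, in which $\Haar$ is the Lebesgue measure. For $v=(a,\alpha,c)$ with $c\ne0$, let
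$$
\cen(v)=\big(\alpha/c,\;\Im(a/c)\big)\in\Heis\,.
$$
The map $\cen$ is $\Heis$-equivariant, and $v$ is determined by $\cen(v)$, $c$ and $q(v)$.

Assume that $q(v)>0$, and let $C_v$ be the chain with polar point $[v]$. The translation by $\cen(v)^{-1}$ sends $[v]$ to $[-\varrho^2/2:0:1]$, where $\varrho=\sqrt{q(v)}/|c|$. It sends $C_v$ to the circle $\{|w|=\varrho,\ u=0\}$, whose centre is the origin and whose Cygan diameter is $2\varrho$ (see the proof of \cite[Lem.~8]{ParPau17}). Hence $C_v$ has centre $\cen(v)$, and
\begin{equation}\label{eq:diam}
\diam C_v=2\sqrt{q(v)}/|c|\,.
\end{equation}

Fix integers $\Delta\ge0$ and $M\ge1$, and $a_1,\alpha_1\in\OO$. For $c\in\OO-\{0\}$, let $\ell=\ell(c)$ be the positive generator of $\tr(\overline c\,\OO)$. By duality, $\ell$ is the largest integer dividing $\delta c$. Hence $\ell\le\sqrt D\,|c|$, and the kernel of $a\mapsto\tr(a\overline c)$ in $\OO$ is $\ZZ\,\delta c/\ell$. Choose $a_0\in\OO$ with $\tr(a_0\overline c)=\ell$, and let
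$$
\vartheta=\frac{\ell}{\sqrt D}\,\Im\frac{a_0}c\,,\qquad\tau=\frac{M\sqrt D}{\ell}\,.
$$
We say that $\alpha\in\OO$ is {\it admissible} if
$$
\alpha\equiv\alpha_1\bmod M\quad\text{and}\quad\n(\alpha)\equiv\Delta+\tr(a_1\overline c)\bmod M\ell\,.
$$
The admissible elements form a union of classes modulo $M\ell\,\OO$, whose number we denote by $\rho$.

The {\it density} of a subset of $\Heis$ is the limit, as $T\to+\infty$, of its number of points in the box $\{|w|\le T,\ |u|\le T^2\}$ divided by the volume of this box. These boxes are F{\o}lner sets. Hence, for a discrete set invariant under a lattice $\Lambda$ of $\Heis$, the number of $\Lambda$-orbits is the density multiplied by $\covol(\Lambda)$.

\begin{lemm}\label{lem:fibre}
The points $\cen(a,\alpha,c)$, where $q(a,\alpha,c)=\Delta$ and $(a,\alpha)\equiv(a_1,\alpha_1)\bmod M$, are exactly the points $(\alpha/c,u)$ with $\alpha$ admissible and
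$$
\frac u\tau\in\frac{\vartheta\,\n(\alpha)}{M\ell}+y_0+\ZZ\,,
$$
where $y_0\in\RR$ does not depend on $\alpha$. Their set has density $\frac2D\,\n(c)\,\frac{\rho}{M^3\ell}$.
\end{lemm}

\begin{proof}
Let $j=\n(\alpha)-\Delta-\tr(a_1\overline c)$. The equation reads $\tr((a-a_1)\overline c)=j$. It has a solution $a\in a_1+M\OO$ if and only if $M\ell$ divides $j$, and the solutions then form the set $a_1+\frac j\ell a_0+M\ZZ\frac{\delta c}{\ell}$. Dividing by $c$ and taking imaginary parts gives the first claim. The points $\alpha/c$ have density $\frac{2\rho\,\n(c)}{(M\ell)^2\sqrt D}$ in $\CC$, and above each of them lies an arithmetic progression with step $\tau$.
\end{proof}

Let $C_0$ be an arithmetic chain. Its stabiliser in $\PSU_q(\OO_K)$ acts as a nonelementary Fuchsian group on the projective line containing $C_0$, hence has no fixed point in this line. The polar point of $C_0$ is therefore its only fixed point in $\mathbb P_2(\CC)$, and is thus rational over $K$. We write $C_0=C_{v_0}$ with $v_0\in\OO^3$, and we take $\Delta=q(v_0)>0$.

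Let $G$ be a congruence subgroup: its preimage $\widetilde G$ in $\Ga$ contains the kernel of the reduction modulo some integer $N\ge1$. Let $\mathscr V=\widetilde Gv_0$. All the fibres of the map $v\mapsto C_v$ from $\mathscr V$ onto $G\cdot C_0$ have the same cardinality $m_0\le|\OO^\times|$. Let $S$ be the set of primes dividing $2D\Delta N$.

\begin{lemm}\label{lem:orbit}
There exist an integer $M$, whose set of prime factors is $S$, and a subset $\Sigma$ of $(\OO/M\OO)^3$ such that
$$
\mathscr V=\{v\in\OO^3:q(v)=\Delta,\ (v\bmod M)\in\Sigma\}\,.
$$
If $G=\PSU_q(\OO_K)$, we may take for $\Sigma$ the reduction of $\prod_{p\in S}\SU_q(\ZZ_p)v_0$.
\end{lemm}

\begin{proof}
We view $\SU_q$ as a group over $\QQ$, whose group of integral points is $\Ga$. Let $\mathscr K$ be the product of $\widetilde G$ with the principal congruence subgroup of level $N$ of $\SU_q(\widehat\ZZ)$. It is a compact open subgroup, of the form $\mathscr K_S\times\prod_{p\notin S}\SU_q(\ZZ_p)$, and $\mathscr K\cap\SU_q(\QQ)=\widetilde G$. The stabiliser $H=\SU(v_0^\perp)$ of $v_0$ is simply connected, and $H(\RR)\simeq\SU(1,1)$ is not compact. By strong approximation \cite[Theo.~7.12]{PlaRap94}, $H(\QQ)$ is dense in $H(\mathbb A_f)$.

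Let $v\in\OO^3$ be of the form $kv_0$ with $k\in\mathscr K$. By Witt's theorem, after correcting the determinant in $v_0^\perp$, we have $v=gv_0$ with $g\in\SU_q(\QQ)$. Then $g^{-1}k\in H(\mathbb A_f)$, so that $g^{-1}k=hk'$ with $h\in H(\QQ)$ and $k'\in\mathscr K$. Hence $gh\in\widetilde G$ and $v=ghv_0\in\mathscr V$. Thus $\mathscr V=\OO^3\cap\mathscr Kv_0$.

Let $p\notin S$. A vector of $(\OO\otimes\ZZ_p)^3$ on which $q$ equals $\Delta$ splits off orthogonally. Its complement is a unimodular Hermitian lattice over an unramified algebra, hence has an orthonormal basis. Therefore $\SU_q(\ZZ_p)$ is transitive on these vectors. Finally, the orbit map is a submersion, so that $\mathscr K_Sv_0$ is compact and open in the product over $p\in S$ of the $p$-adic quadrics $\{q=\Delta\}$. It is hence defined in this product by congruences.
\end{proof}

\begin{prop}\label{prop:weight}
There exists a periodic function $\beta:\OO\to[0,+\infty[$, not identically zero, whose period $M_1$ is a power of $M$, with the following property. For every $c\in\OO-\{0\}$, the centres of the elements of $\mathscr V$ with last coordinate $c$ have density $\frac2D\,\n(c)\,g(c)$, where
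\begin{equation}\label{eq:g}
g(c)=\beta(c)\sum_{d\mid c,\ (d,M)=1}\frac{\mu(d)\chi(d)}d\,,
\end{equation}
the sum being over positive rational integers $d$. If $G=\PSU_q(\OO_K)$, then $\beta=\prod_{p\in S}\beta_p$, where $\beta_p(c)$ depends only on the valuations of $c$ at the primes above $p$, truncated at a fixed level.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:fibre} and \ref{lem:orbit}, the density is $\frac2D\,\n(c)\sum\rho/(M^3\ell)$, where the sum is over the classes $(a_1,\alpha_1,c)$ in $\Sigma$. Write $\ell=\ell_S\ell'$, where $\ell_S$ divides a power of $M$ and $\ell'$ is prime to $M$. Accordingly, $\rho=\rho_S\rho'$ by the Chinese remainder theorem. Since $\ell'$ divides $\tr(a_1\overline c)$, the number $\rho'$ counts the solutions of $\n(\alpha)\equiv\Delta\bmod\ell'$. As $\ell'$ is prime to $D\Delta$, we have $\rho'=\ell'\prod_{p\mid\ell'}(1-\chi(p)/p)$. A prime $p\notin S$ divides $\ell$ if and only if it divides $c$. This gives \eqref{eq:g} with $\beta(c)=\sum\rho_S/(M^3\ell_S)$.

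For all $c\in\OO$ and $k\ge1$, let $M^{3k}\beta^{(k)}(c)$ be the number of $(a,\alpha)$ modulo $M^k$ such that
$$
\big((a,\alpha,c)\bmod M\big)\in\Sigma\quad\text{and}\quad q(a,\alpha,c)\equiv\Delta\bmod M^k\,.
$$
If $c\ne0$ and $\ell_S$ divides $M^{k-1}$, each class in $\Sigma$ contributes $\rho_S(M^{k-1}/\ell_S)^2$ values of $\alpha$, and $M^{k-1}\ell_S$ values of $a$ for each of them. Hence $\beta^{(k)}(c)=\beta(c)$ for $k$ large enough.

The partial derivatives of $q$ in the four integral coordinates of $(a,\alpha)$ generate the group $\tr(\overline c\,\OO)+\tr(\overline\alpha\,\OO)$. If they are all divisible by $p^j$, then so are $\delta c$ and $\delta\alpha$, hence so is $D\,q(a,\alpha,c)$. Thus, for every $p\in S$, at every solution modulo a large power of $p$, one of these derivatives has valuation at most that of $D\Delta$. By Hensel's lemma, $\beta^{(k)}$ is independent of $k\ge k_0$, for some $k_0$ which {\it does not depend on $c$}. Therefore $\beta$ extends to $\OO$ as the function $\beta^{(k_0)}$. This function has period $M_1=M^{k_0}$, and is positive at the last coordinate of $v_0$.

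If $G=\PSU_q(\OO_K)$, then $\Sigma$ is a product over $p\in S$, hence so is $\beta$. For every unit $t$ of $\OO\otimes\ZZ_p$, the matrix $\operatorname{diag}(1/\overline t,\overline t/t,t)$ belongs to $\SU_q(\ZZ_p)$. Hence $\beta_p(tc)=\beta_p(c)$, and the last claim follows by periodicity.
\end{proof}

\section{Counting arithmetic chains under congruence subgroups}\label{sect:count}

We keep the above notation. For a real function $b$ on $\OO$ with period $M_1$ and mean value $\langle b\rangle$, and for $R>0$, let
$$
P_b(R)=\sum_{0<|c|\le R}b(c)-\frac{2\pi\langle b\rangle}{\sqrt D}\,R^2\,.
$$
For $d$ prime to $M$, let $b_d(c)=\beta(dc)$. This function depends only on $d$ modulo $M_1$, and $\langle b_d\rangle=\langle\beta\rangle$. In this Section, {\it all sums over $d$ or $f$ are over positive integers prime to $M$}. Let
\begin{equation}\label{eq:P}
P(R)=\sum_d\frac{\mu(d)\chi(d)}d\,P_{b_d}(R/d)\,.
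\end{equation}
The series converges absolutely, since $P_b(R)=\bigO(R^2)$ near $0$.

The group $\Lambda=G\cap\Heis$ has finite index in $G_\infty$. We define $\covol(G_\infty)=\covol(\Lambda)/[G_\infty:\Lambda]$ and
$$
A=\frac{2\covol(G_\infty)}{m_0\,D}\,,\qquad\gamma=\frac{2\pi\langle\beta\rangle}{\sqrt D}\prod_{p\notin S}\Big(1-\frac{\chi(p)}{p^3}\Big)\,.
$$
Theorem \ref{theo:main} will be deduced from the following formula.

\begin{theo}\label{theo:formula}
With $R=2\sqrt\Delta/\epsilon$ and $c_0=8A\gamma\Delta^2$, we have, as $\epsilon\to0$,
$$
\psi_{C_0,G}(\epsilon)=c_0\,\epsilon^{-4}+A\,R^2P(R)+\bigO(R^2\ln R)\,.
$$
\end{theo}

We first recall three facts on $P_b$. Write $b(c)=\sum_{y\in\OO/M_1\OO}\widehat b(y)\,\ee\big(\tr\frac{yc}{M_1\delta}\big)$, and let
$$
r_b(k)=\sum_{y\in\OO,\ \n(y)=k}\widehat b(y)\,,\qquad\lambda=\frac{2}{M_1\sqrt D}\,.
$$
The number $r_b(k)$ is real, it is $\bigO(k^\eta)$ for $k\ge1$, and it vanishes if $k$ is not an integer. For a radial function $W$ on $\CC$, Poisson's formula reads
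\begin{equation}\label{eq:poisson}
\sum_{c\in\OO}b(c)W(c)=\frac2{\sqrt D}\sum_{k\ge0}r_b(k)\,\widehat W(\lambda\sqrt k)\,.
\end{equation}

\smallskip\noindent(a) The Fourier transform of $W(z)=\max(R^2-|z|^2,0)$ is $\bigO(R^{3/2}|\xi|^{-5/2})$. Hence \eqref{eq:poisson} gives $\int_0^RP_b(x)\,x\,dx=\bigO(\min(R^2,R^4))$.

\smallskip\noindent(b) By \cite{Huxley03}, the number of points of $\ZZ^2$ in a translate of the dilate by $R$ of a fixed ellipse differs from its area by $\bigO(R^{131/208+\eta})$. Applying this to each class modulo $M_1$, we get $P_b(R)=\bigO(R^{131/208+\eta})$ for all $R>0$.

\smallskip\noindent(c) By \cite{Bleher92} (see \cite{BCDL93} for circles), the same difference divided by $R^{1/2}$, for a fixed translation, belongs to the Besicovitch space $B^2$ of almost periodic functions, and its Fourier series is the one given formally by Poisson's formula. Hence $F_b(R)=R^{-1/2}P_b(R)$ belongs to $B^2$, with Fourier series
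$$
\frac{2}{\pi\sqrt D\,\lambda^{3/2}}\sum_{k\ge1}\frac{r_b(k)}{k^{3/4}}\cos\Big(2\pi\lambda\sqrt k\,R-\frac{3\pi}4\Big)\,.
$$

\begin{proof}[Proof of Theorem \ref{theo:formula}]
By Equation \eqref{eq:diam} and Proposition \ref{prop:weight}, the number of $\Lambda$-orbits of finite chains in $G\cdot C_0$ with diameter at least $\epsilon$ is exactly
$$
\frac{2\covol(\Lambda)}{m_0D}\sum_{0<|c|\le R}\n(c)\,g(c)\,.
$$
The $G_\infty$-orbit of a chain splits into $[G_\infty:\Lambda]$ orbits of $\Lambda$, unless the chain is fixed by an element of $G_\infty-\Lambda$. Such an element is the product of $\operatorname{diag}(t,t^{-2},t)$, with $t\in\OO^\times$ and $t^3\ne1$, and of an integral shear. It acts on the coordinate $w$ by $w\mapsto t^{-3}w+w'$ with $w'\in\OO$, and $1-t^{-3}$ divides $2$. If it fixes $C_{(a,\alpha,c)}$, then $y=2\alpha/c$ belongs to $\OO$. Since $4\Delta=\n(y)\n(c)-4\tr(a\overline c)$ and $\ell$ divides $2\n(c)$, we see that $\ell$ divides $8\Delta$. Modulo $\Lambda$, there are $\bigO(1)$ values of $y$ and, by Lemma \ref{lem:fibre}, $\bigO(\ell)=\bigO(1)$ values of $u$ for given $y$ and $c$. These chains hence form $\bigO(R^2)$ orbits, and
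\begin{equation}\label{eq:exact}
\psi_{C_0,G}(\epsilon)=A\sum_{0<|c|\le R}\n(c)\,g(c)+\bigO(R^2)\,.
\end{equation}

By \eqref{eq:g}, we have $\sum_{0<|c|\le R}g(c)=\gamma R^2+P(R)$. By partial summation,
$$
\sum_{0<|c|\le R}\n(c)\,g(c)=\frac\gamma2R^4+R^2P(R)-2\int_0^RP(x)\,x\,dx\,.
$$
By (a), the integral is $\bigO\big(\sum_dd^{-1}R^2\min(1,R^2/d^2)\big)=\bigO(R^2\ln R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (1) and (2)]
There are only finitely many functions $b_d$. By (b) and \eqref{eq:P}, we hence have $P(R)=\bigO(R^{131/208+\eta})$, and Theorem \ref{theo:formula} gives $\kappa(C_0,G)\ge2-\frac{131}{208}=\frac{285}{208}$. The upper bound in Assertion (1) follows from Assertion (2). For the latter, it suffices by Theorem \ref{theo:formula} to prove that
$$
F(R)=R^{-1/2}P(R)=\sum_d\frac{\mu(d)\chi(d)}{d^{3/2}}\,F_{b_d}(R/d)
$$
is a nonzero element of $B^2$.

The norm $h\mapsto\sup_{T>0}\big(\frac1T\int_0^T|h|^2\big)^{1/2}$ is invariant under dilations, and is finite on each $F_{b_d}$. Hence the series converges for this norm, and $F\in B^2$. By (c), the Fourier series of $F$ is a nonzero constant times
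$$
\sum_{\nu\in\QQ,\ \nu>0}\frac{B(\nu)}{\nu^{3/4}}\cos\Big(2\pi\lambda\sqrt\nu\,R-\frac{3\pi}4\Big)\,,\quad\text{where}\quad B(\nu)=\sum_d\frac{\mu(d)\chi(d)}{d^3}\,r_{b_d}(\nu d^2)\,.
$$
By Parseval's formula, we only have to prove that $B$ is not identically zero.

Assume that it is. Let $j,k$ be positive integers with $(j,M)=1$, and let $p\equiv j\bmod M_1$ be a prime not dividing $k$. Only the multiples $d=pf$ of $p$ contribute to $B(k/p^2)$, so that
$$
\sum_{p\,\nmid\,f}\frac{\mu(f)\chi(f)}{f^3}\,r_{b_{jf}}(kf^2)=0\,.
$$
Letting $p\to+\infty$, by Dirichlet's theorem, we may drop the condition $p\nmid f$. We apply the resulting identity to $(d,kd^2)$ instead of $(j,k)$, multiply by $\chi(d)d^{-3}$ and sum over $d$. The double series converges absolutely, and M\"obius inversion gives $r_\beta(k)=0$ for every $k\ge1$. By \eqref{eq:poisson}, we then have
$$
\sum_{c\in\OO}\beta(c)W(c)=\frac{2\langle\beta\rangle}{\sqrt D}\int_\CC W
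$$
for every smooth radial $W$ with compact support. Since $\langle\beta\rangle>0$, this is absurd when $W\geq 0$ is nonzero and supported in $\{0<|z|<1\}$.
\end{proof}

For Assertion (3), we have to invert Euler factors whose zeros are not known. The following lemma does so by using the mean square bound. For a prime $p$, let $U_ph(R)=h(R/\sqrt p)$.

\begin{lemm}\label{lem:invert}
Let $h:\;]0,+\infty[\;\to\CC$ be right continuous, with $h(R)=\bigO(R^2)$ near $0$ and $\int_0^T|h|^2=\bigO(T^2)$. Let $\frac12<\theta<2$ and let $z\in\CC$ with $|z|\ne p^{\theta/2}$. If $h_1=h-zU_ph$ is $\bigO(R^\theta)$ on $]0,+\infty[$, then so is $h$.
\end{lemm}

\begin{proof}
If $|z|<p^{\theta/2}$, then $z^kU_p^kh\to0$ pointwise, so that $h=\sum_{k\ge0}z^kU_p^kh_1=\bigO(R^\theta)$. If $|z|>p^{\theta/2}$, we have, uniformly in $k$,
$$
h(R)-z^{-k}h(p^{k/2}R)=-\sum_{j=1}^kz^{-j}h_1(p^{j/2}R)=\bigO(R^\theta)\,.
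$$
Now $\int_0^T|z^{-k}h(p^{k/2}R)|^2dR=\bigO(|z|^{-2k}p^{k/2}T^2)$ tends to $0$ as $k\to+\infty$, since $\theta>\frac12$. The bound on $h$ hence holds almost everywhere, and then everywhere by right continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (3)]
Every ideal of $\OO$ is principal. By Proposition \ref{prop:weight}, there are hence nonzero polynomials $Q_p$ such that
$$
\sum_{c\ne0}\frac{g(c)}{\n(c)^s}=|\OO^\times|\;\zeta_K(s)\prod_{p\in S}Q_p(p^{-s})\prod_{p\notin S}\big(1-\chi(p)p^{-1-2s}\big)\,.
$$
Let $P_K$ be the function $P_b$ for $b=1$, and let $P^*=\prod_{p\in S}Q_p(U_p)\,P_K$. Comparing the summatory functions and their main terms, we get
$$
P(R)=\sum_d\frac{\mu(d)\chi(d)}d\,P^*(R/d)\,,\quad\text{hence}\quad P^*(R)=\sum_d\frac{\chi(d)}d\,P(R/d)\,.
$$
Let $\frac12<\theta<2$. These formulas show that $P=\bigO(R^\theta)$ if and only if $P^*=\bigO(R^\theta)$. The latter holds if $P_K=\bigO(R^\theta)$.

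Conversely, $\prod_{p\in S}Q_p(U_p)$ is a nonzero constant times a finite product of operators $U_p$ and $1-zU_p$. By (c), every finite linear combination of dilates of $P_K$ satisfies the assumptions on $h$ in Lemma \ref{lem:invert}. Removing the factors one at a time, we see that $P^*=\bigO(R^\theta)$ implies $P_K=\bigO(R^\theta)$, except possibly for finitely many values of $\theta$. The growth exponents of $P$ and $P_K$ are both at least $\frac12$, hence they are equal. The result follows from Theorem \ref{theo:formula}.
\end{proof}

\section{Equidistribution of the centres in polytopes}\label{sect:centres}

In this Section, we prove that the centres are already well distributed for a single value of $c$. We use the notation of Lemma \ref{lem:fibre}, with $\Delta\ge0$, $M$, $a_1$ and $\alpha_1$ fixed, and we let $Y=2|c|\geq 2$. We write $x\ll y$ for $x=\bigO(y)$.

\begin{prop}\label{prop:fibre}
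The number of points of the set of Lemma \ref{lem:fibre} which lie in a polytope $\Omega$ is
$$
\frac2D\,\n(c)\,\frac\rho{M^3\ell}\,\Haar(\Omega)+\bigO(\ell\,Y^{1+\eta})\,.
$$
\end{prop}

We start with two lemmas.

\begin{lemm}\label{lem:weyl}
Let $T$ be a convex polygon with $\bigO(1)$ sides, contained in a disc with centre $0$ and radius $\bigO(Y)$. For every $x\in\RR$ and every real affine function $L$ on $\CC$, we have
$$
\sum_{\alpha\in T\cap(\alpha_1+M\OO)}\ee\big(x\n(\alpha)+L(\alpha)\big)\;\ll\;Y^\eta\sum_{h\in\ZZ,\ |h|\ll Y}\min\big(Y,\|M^2hx\|^{-1}\big)\,.
$$
\end{lemm}

\begin{proof}
Write $\alpha=\alpha_1+Mz$ and $\OO=\ZZ+\ZZ\omega$. The coordinates of $z$ in this basis lie in a square $\mathscr Q$ of side $\bigO(Y)$. At all but $\bigO(Y)$ integral points of $\mathscr Q$, the indicator function of $T$ agrees with a product of $\bigO(1)$ functions $\phi\circ L_j$. Here $L_j$ is the signed distance to the line containing a side of $T$, and $\phi$ is a trapezoidal function of height $1$, width $\bigO(Y)$ and slopes $\pm1$. The error $\bigO(Y)$ is absorbed by the term $h=0$. Since $\int|\widehat\phi\,|\ll\ln Y$, it suffices by Fourier inversion to bound $\mathscr S=\sum_{z\in\mathscr Q}\ee(M^2x\n(z)+L'(z))$ uniformly in the affine function $L'$. By Weyl differencing,
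$$
|\mathscr S|^2\ll\sum_{\xi\in\OO,\ |\xi|\ll Y}\min\big(Y,\|M^2x\tr(\overline\xi)\|^{-1}\big)\,\min\big(Y,\|M^2x\tr(\omega\overline\xi)\|^{-1}\big)\,.
$$
The map $\xi\mapsto(\tr(\overline\xi),\tr(\omega\overline\xi))$ from $\OO$ to $\ZZ^2$ is injective, and the result follows.
\end{proof}

\begin{lemm}\label{lem:dioph}
For every $J\ge Y$, we have $\sum_{|j|\le J}\min(Y/\ell,\|j\vartheta\|^{-1})\ll J\ln Y$.
\end{lemm}

\begin{proof}
For $j,j'\in\ZZ$, the element $a=ja_0-j'\delta c/\ell$ of $\OO$ determines $(j,j')$, and
$$
\frac ac=\frac{j\ell}{2\n(c)}+i\,\frac{\sqrt D}\ell\,(j\vartheta-j')\,.
$$
If $|j|\le J$ and $|j\vartheta-j'|\le y$, then $a$ lies in a rectangle with sides $\bigO(J\ell/Y)$ and $\bigO(yY/\ell)$. When $y\ge\ell/Y$, this rectangle contains $\bigO(Jy)$ points of $\OO$. We conclude by summing over dyadic values of $y\geq \ell/Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibre}]
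Cut the vertical projection of $\Omega$ into $\bigO(1)$ convex polygons $T$ with $\bigO(1)$ sides, above the interior of each of which $\Omega$ is given by $f_-(w)\le u\le f_+(w)$ with $f_\pm$ affine. There are $\bigO(Y)$ values of $\alpha$ such that $\alpha/c$ lies on a side, and each of them contributes $\bigO(\ell)$ points. We may hence work above the interior of one polygon $T$.

Let $\sigma(x)=x-\lfloor x\rfloor-\frac12$ and
$$
x_\pm(\alpha)=\frac{f_\pm(\alpha/c)}\tau-\frac{\vartheta\n(\alpha)}{M\ell}-y_0\,.
$$
By Lemma \ref{lem:fibre}, the number of points to be counted is the sum, over the admissible $\alpha\in cT$, of
\begin{equation}\label{eq:saw}
\frac1\tau\,(f_+-f_-)(\alpha/c)-\sigma(x_+(\alpha))-\sigma(-x_-(\alpha))\,.
\end{equation}

We have $\rho\ll\ell^{1+\eta}$. Indeed, on representatives with $|\alpha|\ll\ell$, the norm takes $\bigO(\ell)$ values in a given class modulo $M\ell$, each of them $\bigO(\ell^\eta)$ times. The function $f_+-f_-$ is bounded on $T$ and has convex superlevel sets. Each class modulo $M\ell\,\OO$ meets a convex set of diameter $\bigO(Y)$ in the expected number of points, up to $\bigO(Y/\ell)$, since $\ell\ll Y$. Integrating over the levels, the first term in \eqref{eq:saw} gives the main term, with an error $\bigO(\tau^{-1}\rho\,Y/\ell)=\bigO(\ell\,Y^{1+\eta})$.

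By the Erd\H{o}s--Tur\'an inequality for $\sigma$ (see \cite{Vaaler85}), the two other terms contribute
$$
\ll Y+\sum_\pm\;\sum_{1\le m\le Y}\frac1m\,\Big|\sum_{\alpha\in cT\ \text{admissible}}\ee(m\,x_\pm(\alpha))\Big|\,.
$$
We detect the congruence on $\n(\alpha)$ by additive characters modulo $M\ell$. The inner sum becomes an average, over $b$ modulo $M\ell$, of sums as in Lemma \ref{lem:weyl} with $x=\frac{b-m\vartheta}{M\ell}$. For such an $x$, we have $\ell\,\|M^2hx\|\ge\|Mhm\vartheta\|$. The contribution is therefore
$$
\ll Y^{1+\eta}+\ell\,Y^\eta\sum_{1\le m\le Y}\frac1m\sum_{0<|h|\ll Y}\min\big(Y/\ell,\|Mhm\vartheta\|^{-1}\big)\,.
$$
When $m$ ranges in $[H,2H[$, the integer $j=Mhm$ is $\bigO(HY)$, and each of its values occurs $\bigO(Y^\eta)$ times. By Lemma \ref{lem:dioph}, each dyadic range of $m$ contributes $\bigO(\ell\,Y^{1+\eta})$.
\end{proof}

Since $\ell(c)$ divides $\delta c$, we have
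\begin{equation}\label{eq:suml}
\sum_{0<|c|\le R}\ell(c)\ll\sum_{\ell\ll R}\ell\,\frac{R^2}{\ell^2}\ll R^{2+\eta}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:centres}]
We sum Proposition \ref{prop:fibre} over the classes in $\Sigma$ and over $0<|c|\le R=2\sqrt\Delta/\epsilon$. By Proposition \ref{prop:weight} and Equation \eqref{eq:suml}, the number of chains to be counted is
$$
\frac{2\Haar(\Omega)}{m_0D}\sum_{0<|c|\le R}\n(c)\,g(c)+\bigO(R^{3+\eta})\,.
$$
The result follows from Equation \eqref{eq:exact} and Theorem \ref{theo:main} (1).
\end{proof}

\section{Mertens' formula for the Heisenberg group}\label{sect:mertens}

This Section is devoted to the proof of Theorem \ref{theo:mertens}. We denote by $\varphi$ Euler's function, and sums over $d$ and $f$ are now over all positive integers. Equation \eqref{eq:mertens} below is an elementary form of the classical computation of the constant term of an Eisenstein series on $\SU(2,1)$.

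\begin{lemm}\label{lem:iso}
Let $\aaa$ be a nonzero ideal of $\OO$ and let $c\in\aaa-\{0\}$. The number of $\Heis(\OO)$-orbits of isotropic vectors in $\aaa\times\aaa\times\{c\}$ is
$$
\frac{\n(c)}{N\aaa}\sum_{d\,:\;c\in d\aaa}\frac{\chi(d)\varphi(d)}d\,.
$$
It is also $\frac D2$ times the density of their centres.
\end{lemm}

\begin{proof}
We argue as in Lemma \ref{lem:fibre}. Let $\ell$ now be the largest integer dividing the ideal $\delta c\,\aaa^{-1}$. Then $\tr(\overline c\,\aaa)=\ell\,N\aaa\,\ZZ$, and the kernel of $a\mapsto\tr(a\overline c)$ in $\aaa$ is $\ZZ\,\delta c/\ell$. The condition on $\alpha\in\aaa$ is that $\ell$ divides $\n(\alpha)/N\aaa$. As $\aaa$ is locally principal, it defines $\rho_0(\ell)$ classes modulo $\ell\aaa$, where $\rho_0(\ell)$ is the number of $\alpha\in\OO/\ell\OO$ with $\ell\mid\n(\alpha)$. The density of the centres is hence $\frac2D\,\frac{\n(c)}{N\aaa}\,\frac{\rho_0(\ell)}\ell$.

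The multiplicative function $\rho_0(\ell)/\ell$ takes the following values at $p^k$. It is $1+k(1-\frac1p)$ if $p$ splits, and $1$ if $p$ ramifies. If $p$ is inert, it is $1$ for $k$ even and $\frac1p$ for $k$ odd. It is therefore equal to $\sum_{d\mid\ell}\chi(d)\varphi(d)/d$. An integer $d$ prime to $D$ divides $\ell$ if and only if $c\in d\aaa$. Finally, for $\aaa=\OO$ and $c=1$ there is exactly one orbit, so that $\Heis(\OO)$ has covolume $\frac D2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:mertens}]
Let $J_\aaa(y)$ be the sum of $\n(c)/N\aaa$ over the nonzero $c\in\aaa$ with $\n(c)\le y\,N\aaa$. It depends only on the ideal class of $\aaa$. By Huxley's bound and partial summation, with $\theta=\frac{131}{416}+\eta$, we have $J_\aaa(y)=\frac\pi{\sqrt D}\,y^2+\bigO(y^{1+\theta})$ for all $y>0$. By Lemma \ref{lem:iso}, by M\"obius inversion over the ideals and since $\varphi(k)=\sum_{df=k}\mu(d)f$, we have
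\begin{equation}\label{eq:mertens}
\Psi(s)=\sum_\aaa\mu(\aaa)\sum_d\mu(d)\chi(d)\,d\;\Xi_\aaa\Big(\frac s{d^2N\aaa}\Big)\,,\quad\text{where}\quad\Xi_\aaa(y)=\sum_f\chi(f)f^2J_\aaa\Big(\frac y{f^2}\Big)\,.
\end{equation}

Let $y,Z\ge1$. The partial sums of $\chi$ are bounded, so that $\sum_{f>Z}\chi(f)f^{-2}=\bigO(Z^{-2})$ and $\sum_{f\le x}\chi(f)f^2=\bigO(x^2)$. The terms $f\le Z$ of $\Xi_\aaa(y)$ hence give
$$
\frac{\pi L(2,\chi)}{\sqrt D}\,y^2+\bigO\big(y^{1+\theta}Z^{1-2\theta}+y^2Z^{-2}\big)\,.
$$
In the terms $f>Z$, we sum over $f$ first. There are $\bigO(y/Z^2)$ values of $c$, and each of them contributes $\bigO(y)$. Taking $Z=y^{(1-\theta)/(3-2\theta)}$, we get
$$
\Xi_\aaa(y)=\frac{\pi L(2,\chi)}{\sqrt D}\,y^2+\bigO\big(y^{1+\frac1{3-2\theta}}\big)\,.
$$
This also holds for $y<1$, where $\Xi_\aaa$ vanishes. The exponent is $2-\frac{285}{493}+\eta>1$, so that the errors are summable in \eqref{eq:mertens}. The leading coefficient of $\Psi$ is
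$$
\frac{\pi\,L(2,\chi)}{\sqrt D\,L(3,\chi)\,\zeta_K(2)}=\frac{6\,\zeta(3)}{\pi\sqrt D\,\zeta_K(3)}\,,
$$
which proves the first claim.

For the second one, we use the same M\"obius inversion over the ideals. Write $\aaa=y\,\aaa_j$, where $y\in K^\times$ and $\aaa_j$ belongs to a fixed finite set of integral ideals. Dividing vectors by $y$ does not change their centres, and $\aaa_j^3$ is a finite union of congruence classes. By Proposition \ref{prop:fibre} with $\Delta=0$, Lemma \ref{lem:iso} and Equation \eqref{eq:suml}, the number of isotropic vectors in $\aaa^3$ with $0<\n(c)\le s$ and centre in $\Omega$ is $\frac2D\Haar(\Omega)$ times the number of orbits, up to $\bigO((s/N\aaa)^{3/2+\eta})$. These errors are summable over $\aaa$.
\end{proof}

\noindent{\bf Example.} For $K=\QQ(i)$, the main term is $96\,s^2/\pi^4$, which is about $394$ for $s=20$. Equation \eqref{eq:mertens} gives $\Psi(20)=432$.

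\section{Counting arithmetic chains under noncongruence subgroups}\label{sect:noncong}

In this Section, we prove Theorem \ref{theo:noncong}. For $v_0\in\OO^3$ with $q(v_0)>0$, the integral points of $\SU(v_0^\perp)$ form a lattice in $\SU(1,1)$, so that $C_{v_0}$ is arithmetic. It has no point rational over $K$ if and only if $v_0^\perp$ is anisotropic over $K$, that is, if and only if $q(v_0)$ is not a norm from $K$. In this case the lattice is cocompact. Every positive integer is a value of $q$ on $\OO^3$, hence such chains exist.

We denote by $G_{C_0}$ the stabiliser of $C_0$ in $G$, and we let $\overline\Ga=\PSU_q(\OO_K)$.

\begin{prop}\label{prop:hom}
For every arithmetic chain $C_0$, there exist a torsion-free finite index subgroup $G$ of $\overline\Ga$ with $G_\infty\subset\Heis$, and a surjective morphism $\phi:G\to\ZZ$ vanishing on $G_\infty$ and on $G_{C_0}$.
\end{prop}

\begin{proof}
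Let $V$ be the direct limit, under the (injective) restriction maps, of the spaces $\Hom(G,\QQ)$ for $G$ of finite index in $\overline\Ga$. By a theorem of Shimura \cite[Theo.~8.1]{Shimura79}, some congruence subgroup of $\Ga$ has infinite abelianisation. Hence $V\ne0$. The image $\mathscr G$ of $\SU_q(\QQ)$ in $\PSU_q$ commensurates $\overline\Ga$, hence acts on $V$. It is a simple group, since $q$ is isotropic \cite[Chap.~II]{Dieudonne71}. By transfer, if $H\subset\mathscr G$ is commensurable with $\overline\Ga$, the space $V^H$ of its fixed vectors is $\Hom(H,\QQ)$.

We claim that $V^{\mathscr G}=0$. Let $p$ be an odd prime inert in $K$. By strong approximation, $\Ga_p=\SU_q\cap\operatorname{SL}_3(\OO[1/p])$ acts on the Bruhat--Tits tree of $\SU_q(\QQ_p)$ with an edge as fundamental domain. It is hence the amalgam, over their intersection, of two groups commensurable with $\Ga$. An element of $V^{\mathscr G}$ defines compatible morphisms from these two groups to $\QQ$, hence extends to $\Ga_p$. But $\Ga_p$ is an irreducible lattice in $\SU(2,1)\times\SU_q(\QQ_p)$, so that its abelianisation is finite by Margulis' normal subgroup theorem \cite{Margulis91}. This proves the claim.

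Let $r\in\mathscr G$ be the involution which is the identity on $v_0$ and minus the identity on $v_0^\perp$. We claim that $(r-1)V$ has infinite dimension. The elements $g\in\mathscr G$ such that $g-1$ has finite rank on $V$ form a normal subgroup. If this subgroup contains $r$, then it is equal to $\mathscr G$. As $\overline\Ga$ is finitely generated, the finite dimensional space $V^{\overline\Ga}$ then has finite codimension, and $V$ has finite dimension. A finite index subgroup of $\overline\Ga$ hence acts trivially on $V$, and so does $\mathscr G$ by simplicity. This contradicts the facts that $V\ne0$ and $V^{\mathscr G}=0$.

Since $r$ commutes with the stabiliser of $C_0$, every element of $(r-1)V$ vanishes on a finite index subgroup of $\overline\Ga_{C_0}$. The lattices of $\Heis$ have first Betti number $2$, so that vanishing on a finite index subgroup of $\overline\Ga_\infty$ amounts to two linear conditions. Let $\phi\ne0$ in $(r-1)V$ satisfy them. We represent $\phi$ on a torsion-free subgroup $G$ small enough to have $G_\infty\subset\Heis$. Since $\QQ$ is torsion-free, $\phi$ vanishes on $G_\infty$ and $G_{C_0}$. Its image is infinite cyclic, and we rescale it.
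\end{proof}

Let $\HH=\{(w_0,w)\in\CC^2:t=2\Re w_0-|w|^2>0\}$ be the complex hyperbolic plane, with sectional curvatures in $[-4,-1]$. Its nonnegative Laplacian $\mathscr L$ satisfies $\mathscr Lt^s=\lambda(s)t^s$, where $\lambda(s)=4s(2-s)$. We recall the following standard facts (see for instance \cite{Warner79}), for a torsion-free finite index subgroup $H$ of $\overline\Ga$ with $H_\infty\subset\Heis$.

The spectrum of $\mathscr L$ on $L^2(H\bs\HH)$ is discrete in $[0,4[$. The Eisenstein series $E(z,s)=\sum_{\gamma\in H_\infty\bs H}t(\gamma z)^s$ converges for $\Re s>2$, and extends meromorphically to $\Re s>1$, locally uniformly in $z$. For $1<s_0<2$, there is a nonzero constant $C$ such that
\begin{equation}\label{eq:res}
\operatorname{Res}_{s=s_0}E(z,s)=C\sum_j\overline{a(u_j)}\;u_j(z)\,,
\end{equation}
where $(u_j)$ is any orthonormal basis of the eigenspace for $\lambda(s_0)$, and $a(u)$ is the mean value of $u$ on $H_\infty\bs\{t=1\}$.

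To see \eqref{eq:res}, let $h_s$ be the function $t^s$ cut off smoothly high in the cusp. Then $k_s=(\mathscr L-\lambda(s))h_s$ has compact support, and $E=h_s-(\mathscr L-\lambda(s))^{-1}k_s$. The constant term of $u_j$ is $a(u_j)\,t^{2-s_0}$. By Green's formula, $\langle k_{s_0},u_j\rangle$ is hence a fixed nonzero multiple of $(s_0-1)\,\overline{a(u_j)}$.

\begin{proof}[Proof of Theorem \ref{theo:noncong}]
Let $G$ and $\phi$ be as in Proposition \ref{prop:hom}. For $N\ge2$, let $G_N=\phi^{-1}(N\ZZ)$, which contains $G_\infty$ and $G_{C_0}$. We fix $\kappa\in\;]0,1[$, and we prove that \eqref{eq:PP} fails for $G_N$ when $N$ is large enough.

Let $D_0$ be the complex geodesic line bounded by $C_0$. The surface $X=G_{C_0}\bs D_0$ is compact. All the chains in the orbit of $C_0$ are finite, hence have trivial stabilisers in $G_\infty$. The chain $\{|w|=\varrho,\ u=0\}$ bounds the disc $\{w_0=\varrho^2/2,\ |w|<\varrho\}$. On this disc, $t=\varrho^2-|w|^2$ and the area element is $\varrho^2t^{-2}\,dw$, so that the integral of $t^s$ is $\pi\varrho^{2s}/(s-1)$. Unfolding the Eisenstein series $E$ of $G_N$, we get, for $\Re s>2$,
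$$
\int_XE(z,s)\,dz=\frac\pi{s-1}\sum_{C\in G_\infty\bs G_N\cdot C_0}\Big(\frac{\diam C}2\Big)^{2s}\,.
$$
If \eqref{eq:PP} holds for $G_N$, then by partial summation the right hand side extends holomorphically to $\{\Re s>2-\frac\kappa2,\ s\ne2\}$. It therefore suffices to show that the left hand side has a pole in $]2-\frac\kappa2,2[$.

The space $L^2(G_N\bs\HH)$ is the orthogonal sum, over the characters $\xi$ of $G/G_N$, of the subspaces $L^2_\xi$ of functions transforming by $\xi$. Let $u\in L^2_\xi$ be an eigenfunction with eigenvalue $\lambda$, normalised so that $|u|^2$ has mean value $1$. The function $|u|$ descends to $G\bs\HH$, where its Rayleigh quotient is at most $\lambda$. By the spectral gap of $G\bs\HH$, it is close to $1$ in $L^2$ when $\lambda$ is small. On any fixed ball of $\HH$, the $L^2$ norm of $\nabla u$ is $\bigO(\sqrt\lambda)$. By the Poincar\'e inequality and elliptic regularity, as $\lambda\to0$, the function $u$ is thus uniformly close on any fixed compact set to a constant of modulus $1$. All these estimates are independent of $N$ and $\xi$.

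We choose the compact set to contain fundamental domains for $G_{C_0}$ in $D_0$ and for $G_\infty$ in $\{t=1\}$. This gives $\lambda_1\in\;]0,\lambda(2-\frac\kappa2)[$, independent of $N$ and $\xi$, such that
\begin{equation}\label{eq:pos}
\Re\Big(\overline{a(u)}\int_Xu\Big)>0\quad\text{whenever}\quad\lambda<\lambda_1\,.
\end{equation}

The manifold $G\bs\HH$ is complete and has finite volume. It hence carries a smooth real function $f$ with compact support and Rayleigh quotient less than $\lambda_1/2$. Using a partition of unity, choose a smooth function $h:\HH\to\RR$ such that $h(\gamma z)=h(z)+\phi(\gamma)$ for all $\gamma\in G$. The function $f\,\ee(h/N)$ belongs to $L^2_\xi$ for the nontrivial character $\xi=\ee(\phi/N)$, hence is orthogonal to the constants. Its Rayleigh quotient is at most $\lambda_1/2+\bigO(N^{-2})$. For $N$ large enough, $G_N\bs\HH$ therefore has an eigenvalue $\lambda(s_0)$ in $]0,\lambda_1[$, with $2-\frac\kappa2<s_0<2$.

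We apply \eqref{eq:res} with a basis $(u_j)$ whose elements each lie in some $L^2_\xi$. By \eqref{eq:pos}, the residue of $\int_XE(z,s)\,dz$ at $s_0$ is nonzero. Hence $\kappa(C_0,G_N)\le\kappa$ for $N$ large enough, which proves the theorem.
\end{proof}

{\small
\begin{thebibliography}{CGZZ}

\bibitem[Ago]{Agol06} I.~Agol, {\it Virtual Betti numbers of symmetric spaces}, arXiv:math/0611828.

\bibitem[Ble]{Bleher92} P.~Bleher, {\it On the distribution of the number of lattice points inside a family of convex ovals}, Duke Math. J. {\bf 67} (1992) 461--481.

\bibitem[BCDL]{BCDL93} P.~Bleher, Z.~Cheng, F.~Dyson and J.~Lebowitz, {\it Distribution of the error term for the number of lattice points inside a shifted circle}, Comm. Math. Phys. {\bf 154} (1993) 433--469.

\bibitem[BR]{BorRud95} M.~Borovoi and Z.~Rudnick, {\it Hardy--Littlewood varieties and semisimple groups}, Invent. Math. {\bf 119} (1995) 37--66.

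\bibitem[CGZZ]{CGZZ26} X.~Cen, X.~Gao, C.~Zhang and J.~Zhang, {\it A new bound for the Gauss circle problem}, preprint (2026), arXiv:2610.21730.

\bibitem[Die]{Dieudonne71} J.~Dieudonn\'e, {\it La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem[EGM]{EGM87} J.~Elstrodt, F.~Grunewald and J.~Mennicke, {\it Zeta-functions of binary Hermitian forms and special values of Eisenstein series on three-dimensional hyperbolic space}, Math. Ann. {\bf 277} (1987) 655--708.

\bibitem[FI]{FouIwa97} \'E.~Fouvry and H.~Iwaniec, {\it Gaussian primes}, Acta Arith. {\bf 79} (1997) 249--287.

\bibitem[Gol]{Goldman99} W.~Goldman, {\it Complex hyperbolic geometry}, Oxford Univ. Press, 1999.

\bibitem[Hux]{Huxley03} M.~N.~Huxley, {\it Exponential sums and lattice points III}, Proc. London Math. Soc. {\bf 87} (2003) 591--609.

\bibitem[Mar]{Margulis91} G.~Margulis, {\it Discrete subgroups of semisimple Lie groups}, Springer, 1991.

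\bibitem[PP1]{ParPau17} J.~Parkkonen and F.~Paulin, {\it Counting and equidistribution in Heisenberg groups}, Math. Ann. {\bf 367} (2017) 81--119. Our numbering follows the 2014 version of arXiv:1402.7225.

\bibitem[PP2]{ParPau17b} J.~Parkkonen and F.~Paulin, {\it Counting common perpendicular arcs in negative curvature}, Ergodic Theory Dynam. Systems {\bf 37} (2017) 900--938.

\bibitem[PR]{PlaRap94} V.~Platonov and A.~Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Sel]{Selberg65} A.~Selberg, {\it On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. {\bf 8}, Amer. Math. Soc., 1965, 1--15.

\bibitem[Shi]{Shimura79} G.~Shimura, {\it Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan {\bf 31} (1979) 561--592.

\bibitem[Vaa]{Vaaler85} J.~Vaaler, {\it Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. {\bf 12} (1985) 183--216.

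\bibitem[War]{Warner79} G.~Warner, {\it Selberg's trace formula for nonuniform lattices: the $\RR$-rank one case}, Adv. in Math. Suppl. Stud. {\bf 6}, Academic Press, 1979, 1--142.

\end{thebibliography}
}

\end{document}
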